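# Hardness of Robust Mean Estimation Without Cheeger's Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In robust mean estimation one must approximate the mean of a distribution on $\mathbb R^d$ after an adversary has corrupted a $\delta$-fraction of the data. Bounded covariance allows error $O(\sqrt\delta)$ in polynomial time. Hopkins and Li proved three theorems indicating that this rate is hard to beat. Under the small-set expansion hypothesis, it is hard to certify resilience and hard to certify sub-Gaussian bounds on finitely many moments. Under a strengthening of that hypothesis, robust estimation for resilient data is itself hard.

We give short, self-contained proofs of all three theorems from the same hypotheses. For resilience, the data points are the rows of the adjacency matrix and the analysis counts edges. For moments, we bound the $2\to q$ norm of the top eigenspace by applying Hölder's inequality to the first-order condition at a maximizer.

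## 1 Introduction

Suppose that a $\delta$-fraction of a data set in $\mathbb R^d$ consists of outliers. If the other points have covariance at most $I$, their mean can be estimated to within $O(\sqrt\delta)$ in polynomial time [DKK+17, SCV18]. With unlimited time one can do better when those points have bounded higher moments or, more generally, are sufficiently *resilient* [SCV18]. Hopkins and Li [HL19] gave evidence from worst-case complexity that these better rates are out of reach for efficient algorithms.

Their reductions start from the small-set expansion problem and use the spectral embedding of a graph. The analysis draws on:

- two strengthened forms of small-set expansion, obtained through the reductions of [RST12];
- the local Cheeger inequality and several variants of it;
- a random walk of logarithmic length;
- a conversion from conditional means to moments;
- Rosenthal's inequality.

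**Contributions.** We prove the three main theorems of [HL19] without any of these tools. Their place is taken by an averaging bound (Lemma 2.1), two short estimates on graphs (Lemmas 3.2 and 3.4), and the expansion of an even moment (Lemma 4.3). Beyond the hardness hypotheses themselves, we use only textbook inequalities and linear algebra.

### 1.1 Related Work

**Expansion and hypercontractivity.** Barak et al. [BBH+12] showed that the top eigenspace of a small-set expander has bounded $2\to q$ norm. Their proof takes an extremal function and derives a contradiction by constructing a better one. Hopkins and Li replaced this with a random-walk argument, the simplest complete proof that we know of. We return to the extremal function, but use only that it is a critical point.

Jalan [Jal23] proposed a short proof by duality. That argument assumes that an orthogonal projector contracts every $L^p$ norm, which is false in general. Its conclusion for $q=\infty$ would bound the dimension of the top eigenspace by a constant, and this fails for the noisy hypercube. We do not use it.

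**Borrowed ideas.** The spectral embedding and Lemma 3.3 come from [BBH+12, HL19]. Summing independent copies to obtain sub-Gaussian moments is the idea of [HL19]. We add random signs, which reduces the analysis to an elementary case of the inequalities of [Ros70]. The subsampling in Lemma 2.1 is standard and appears in [RST12, HL19].

Bounding a step of a random walk through its $k$ largest entries goes back to Lovász and Simonovits [LS90]; see also [CKL17]. Pairing a Markov operator with $|f|^{q-2}f$ is classical in the study of hypercontractivity [Gro75], and integration over level sets is familiar from proofs of Cheeger's inequality.

**Algorithms.** Moment bounds can be certified efficiently when *all* moments are sub-Gaussian [DHPT25]. See [HT26] for approximation algorithms for general $2\to q$ norms.

### 1.2 Results

A random vector $X$ is *$(\sigma,\delta)$-resilient* if $\|\mathbb E[X\mid A]-\mathbb EX\|\le\sigma$ for every event $A$ of probability at least $1-\delta$. We identify a list of points with the uniform distribution on its entries. The following are the theorems of [HL19]. The hypotheses are defined in Section 2.2.

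**Bounded moments** (informal, see Theorem 4.2). *Under $\mathsf{SSEH}_{\le}$, for $2<t\le q$, it is hard to tell whether a list has sub-Gaussian moments up to order $q$ or has an arbitrarily large $t$-th moment.*

**Resilience** (informal, see Theorem 4.1). *Under $\mathsf{SSEH}_{=}$, it is hard to tell whether a list is $(o(\sqrt\delta),\delta)$-resilient or is not even $(0.4\sqrt\delta,\delta)$-resilient.*

**Estimation** (informal, see Theorem 5.2). *Under $\mathsf{USSEH}$, it is hard to estimate the mean of $(o(\sqrt\delta),\delta)$-resilient data to within $O(\sqrt\delta)$ in the presence of a $\delta$-fraction of outliers.*

The lists we construct have covariance at most $I$, and exactly $I$ in the theorem on moments.

## 2 Preliminaries

### 2.1 Graphs and norms

We identify a regular, possibly weighted, graph on $[n]$ with its random-walk matrix $G$, which is symmetric and stochastic. For $T,U\subseteq[n]$ put
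$$e(T,U)=\sum_{i\in T,\,j\in U}G_{ij},\qquad e(T)=e(T,T),\qquad \Phi(T)=1-\frac{e(T)}{|T|}.$$

For functions on $[n]$ we use the uniform measure:
$$\langle f,g\rangle=\mathbb E_i\,f(i)g(i),\qquad \|f\|_p=(\mathbb E|f|^p)^{1/p},\qquad \|f\|=\|f\|_2 .$$
Our data points lie in this Euclidean space or in a subspace of it. They become points of $\mathbb R^d$ once an orthonormal basis is chosen.

A bound on sets of one size controls sets of all other sizes.

**Lemma 2.1.** *Let $W\subseteq[n]$ with $|W|\ge k\ge2$, and suppose that $e(T)\le\varepsilon k$ for every $k$-element set $T\subseteq W$. If $U\subseteq W$ and $u\ge\max(|U|,k)$, then $e(U)\le 2\varepsilon u^2/k$.*

*Proof.* If $|U|<k$, enlarge $U$ within $W$ to size $k$. Let $T$ be a uniformly random $k$-element subset of $U$. Any $i,j\in U$, equal or not, both lie in $T$ with probability at least $\frac{k(k-1)}{|U|(|U|-1)}\ge\frac{k^2}{2u^2}$. Hence $\frac{k^2}{2u^2}\,e(U)\le\mathbb E\,e(T)\le\varepsilon k$. ∎

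### 2.2 The three hypotheses

We use the same three forms of the small-set expansion hypothesis [RS10] as [HL19]. Each asserts that for every $\varepsilon>0$ there is a $\delta>0$ for which it is NP-hard to distinguish *planted* graphs from *expanding* ones.

- $\mathsf{SSEH}_=$. The graph is planted if some set $S$ of size $\delta n$ has $\Phi(S)\le\varepsilon$. It is expanding if every set $T$ of size $\delta n$ has $\Phi(T)\ge1-\varepsilon$.
- $\mathsf{SSEH}_\le$. The same, with nonempty sets of size at most $\delta n$ in both cases.
- $\mathsf{USSEH}$. The same as $\mathsf{SSEH}_=$, with an extra promise in the planted case: every set $T$ of size $\delta n$ disjoint from $S$ has $\Phi(T)\ge1-\varepsilon$.

Write $k=\delta n$. We assume throughout that
$$\varepsilon\le 1/100,\qquad k\text{ is an integer with }k\ge2,\qquad \delta\le2\varepsilon. \tag{1}$$
This loses nothing. We are free to choose $\varepsilon$, and graphs with $\delta n<2$ have bounded size. For $\mathsf{SSEH}_\le$ we may replace $\delta$ by $\lfloor\delta n\rfloor/n\ge\delta/2$. Finally, in an expanding graph Lemma 2.1 gives $n=e([n])\le2\varepsilon n^2/k$, so instances with $\delta>2\varepsilon$ are trivial to decide.

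**Precision.** Like [HL19], we describe the reductions over the reals. Moving every point by at most $\tau$ changes each conditional mean by at most $\tau$, and each centered directional $L^r$ norm by at most $2\tau$. All our gaps have constant slack. We may therefore compute eigenvectors approximately, in polynomial time, and round the points to distinct rational vectors.

## 3 Two Embeddings of a Small-Set Expander

This section contains all the remaining graph theory. For each embedding we first prove a lower bound for planted graphs, and then an upper bound from expansion.

### 3.1 Conditional means in the one-step embedding

Map vertex $i$ to the centered $i$-th row of the matrix:
$$x_i(j)=nG_{ij}-1 .$$
These points sum to zero. Their covariance is at most $I$, since $\langle v,x_i\rangle=(Gv)(i)-\mathbb E[Gv]$ and $\|Gv\|\le\|v\|$. For $T\subseteq[n]$ let
$$x(T)=\frac1n\sum_{i\in T}x_i=G\mathbf 1_T-\frac{|T|}{n}.$$
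This is $G\mathbf 1_T$ minus its mean, so
$$\|x(T)\|\le\|G\mathbf 1_T\|\le\sqrt{|T|/n}. \tag{2}$$
The mean of the points *outside* a set $S$ is
$$\mu_S=-\frac{x(S)}{1-|S|/n}. \tag{3}$$

**Lemma 3.1.** *If $|S|=k$ and $\Phi(S)\le\varepsilon$, then $\|x(S)\|\ge(1-3\varepsilon)\sqrt\delta$.*

*Proof.* By Cauchy–Schwarz and (1),
$$\sqrt\delta\,\|x(S)\|\ge\langle \mathbf 1_S,x(S)\rangle=\frac{e(S)}n-\delta^2\ge(1-\varepsilon-\delta)\delta\ge(1-3\varepsilon)\delta.\qquad∎$$

**Lemma 3.2.** *Suppose that either*

1. *$G$ is expanding and $S$ is any set of at most $k$ vertices, or*
2. *$G$ is a planted instance of $\mathsf{USSEH}$ and $S$ is its planted set.*

*Then $\|x(T)\|\le3\sqrt{\varepsilon\delta}$ for every set $T$ of at most $k$ vertices disjoint from $S$. Moreover, the list $(x_i)_{i\notin S}$ is $(4\sqrt{\varepsilon\delta},\delta)$-resilient.*

*Proof.* Let $g=G\mathbf 1_T$, and let $U$ index the $k$ largest values of $g$. Among weights $w\in[0,1]^n$ of total at most $k$, the sum $\sum_jw(j)g(j)$ is largest for $w=\mathbf 1_U$. The function $g$ is itself such a choice of weights. Hence
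$$n\|g\|^2=\sum_jg(j)^2\le\sum_{j\in U}g(j)=e(T,U).$$
In case 1, Lemma 2.1 with $u=2k$ gives $e(T,U)\le e(T\cup U)\le8\varepsilon k$. In case 2, the same lemma with $W=[n]\setminus S$ gives
$$e(T,U)\le e\big(T\cup(U\setminus S)\big)+e([n]\setminus S,\,S)\le8\varepsilon k+\varepsilon k .$$
In both cases $\|g\|^2\le9\varepsilon\delta$, and (2) gives the first claim.

For resilience, delete such a set $T$ from the list $(x_i)_{i\notin S}$. By (2) and (3) we have $\|\mu_S\|\le2\sqrt\delta$. So the mean moves by
$$\|\mu_{S\cup T}-\mu_S\|=\frac{\big\|\,|T|\,\mu_S-n\,x(T)\big\|}{n-|S|-|T|}\le\frac{2\delta\sqrt\delta+3\sqrt{\varepsilon\delta}}{1-2\delta}\le4\sqrt{\varepsilon\delta}.$$
The last step uses $\delta\le\sqrt\varepsilon/5\le1/50$, which follows from (1). ∎

### 3.2 Moments in the spectral embedding

Let $V$ be the span of the eigenvectors of $G$ with eigenvalue at least $1/2$, and let $P$ be the orthogonal projector onto $V$. Map vertex $i$ to $b_i=nP\mathbf 1_{\{i\}}\in V$. Then
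$$\langle f,b_i\rangle=f(i)\qquad\text{for every } f\in V. \tag{4}$$
Thus the moments of the embedding in direction $f$ are the moments of the function $f$.

**Lemma 3.3.** *If $0<|S|\le\delta n$ and $\Phi(S)\le1/4$, then some unit vector $f\in V$ has $\|f\|_t\ge\frac12\delta^{1/t-1/2}$ for all $t\ge2$.*

*Proof.* Put $\nu=|S|/n$. Since $G\preceq P+\frac12I$,
$$\|P\mathbf 1_S\|^2\ge\langle\mathbf 1_S,G\mathbf 1_S\rangle-\nu/2\ge\nu/4 .$$
Take $f=P\mathbf 1_S/\|P\mathbf 1_S\|$. Hölder's inequality gives $\frac12\sqrt\nu\le\langle f,\mathbf 1_S\rangle\le\|f\|_t\,\nu^{1-1/t}$. Rearrange and use $\nu\le\delta$. ∎

The next lemma is the main step. Its exponent matches that of Lemma 3.3, so a constant ratio between the set sizes in the two lemmas will be enough for hardness.

**Lemma 3.4.** *Let $q>2$ and $\rho>0$. Suppose that $e(T)\le4^{-q}|T|$ whenever $|T|\le\rho n$. Then every unit vector $f\in V$ has $\|f\|_q\le4\rho^{1/q-1/2}$.*

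*Proof.* Let $f$ maximize $\mathbb E|f|^q$ on the unit sphere of $V$, and let $K$ be the maximum. The gradient of the objective is $qF$, where $F=|f|^{q-2}f$. By the Lagrange condition, $PF$ is a multiple of $f$. The multiple is $\langle F,f\rangle=K$. Since $Gf\in V$,
$$\langle F,Gf\rangle=K\langle f,Gf\rangle\ge K/2 .$$

Draw a pair $(i,j)$ with probability $G_{ij}/n$, so that each endpoint is uniform. Let $h$ be the larger and $\ell$ the smaller of $|f(i)|$ and $|f(j)|$. Then $F(i)f(j)\le h^{q-1}\ell$ and $\mathbb Eh^q\le2K$. By Hölder's inequality,
$$K/2\le\mathbb E\,F(i)f(j)\le\mathbb E\,h^{q-1}\ell\le(2K)^{1-1/q}\,(\mathbb E\ell^q)^{1/q}.$$
This rearranges to
$$\mathbb E\ell^q\ge2\cdot4^{-q}K. \tag{5}$$

We now bound the same quantity from above. Let $T_u=\{i:|f(i)|^q>u\}$, so that $\Pr[\ell^q>u]=e(T_u)/n$. Put $u_0=\rho^{-q/2}$. For $u\ge u_0$, Markov's inequality applied to $f^2$ gives $|T_u|\le\rho n$, and hence $e(T_u)\le4^{-q}|T_u|$. For $u<u_0$ we use the trivial bound $e(T_u)\le|T_u|$. Therefore
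$$\mathbb E\ell^q\le\int_0^{u_0}\frac{|T_u|}n\,du+4^{-q}\int_0^\infty\frac{|T_u|}n\,du=\mathbb E\min(|f|^q,u_0)+4^{-q}K. \tag{6}$$
Pointwise, $\min(|f|^q,u_0)\le f^2u_0^{1-2/q}=f^2\rho^{1-q/2}$. Comparing (5) with (6) gives $4^{-q}K\le\rho^{1-q/2}$, as required. ∎

## 4 Hardness of Certification

### 4.1 Certifying resilience

The theorem of [HL19] is the case $\gamma=0.4$ of the following.

**Theorem 4.1.** *Assume $\mathsf{SSEH}_=$. For every $s>0$ and $\gamma\in(0,1)$ there is a $\delta>0$ such that the following cases are NP-hard to distinguish, where $X$ is uniform on a given list of points.*

- ***yes:*** *$X$ is $(s\sqrt\delta,\delta)$-resilient.*
- ***no:*** *some event $A$ of probability $\delta$ has $\|\mathbb E[X\mid A]-\mathbb EX\|>\gamma\sqrt\delta\cdot\frac{1-\delta}{\delta}$.*

*Proof.* Choose $\varepsilon$ with $4\sqrt\varepsilon<s$ and $1-3\varepsilon>\gamma$, and take $\delta$ from the hypothesis. Given $G$, output $x_1,\dots,x_n$.

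If $G$ is expanding, Lemma 3.2 with $S=\emptyset$ gives the **yes** case. If $G$ has a planted set $S$, let $A$ be the event that the chosen index lies in $S$. Then $\mathbb E[X\mid A]-\mathbb EX=x(S)/\delta$. By Lemma 3.1 its norm exceeds $\gamma/\sqrt\delta$, which gives the **no** case. ∎

### 4.2 Certifying bounded moments

In [HL19] the constant $2$ in the **yes** case below is an unspecified universal constant.

**Theorem 4.2.** *Assume $\mathsf{SSEH}_\le$. For all reals $2<t\le q$ and $c>2$, the following cases are NP-hard to distinguish, where $X$ is uniform on a given list of points.*

- ***yes:*** *$\mathbb E|\langle v,X-\mathbb EX\rangle|^r\le(2r)^{r/2}$ for every unit vector $v$ and every $r\in(2,q]$.*
- ***no:*** *$\mathbb E|\langle v,X-\mathbb EX\rangle|^t>(ct)^{t/2}$ for some unit vector $v$.*

The reduction adds up independent copies of the spectral embedding with random signs. We first record what this does to moments.

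**Lemma 4.3.** *Let $Y$ be a bounded random variable with $\mathbb EY^2=1$. Let $Z=m^{-1/2}\sum_{a=1}^m\sigma_aY_a$, where the $Y_a$ are copies of $Y$, the $\sigma_a$ are uniform signs, and all are independent.*

*(a) For $t\ge2$, we have $\mathbb E|Z|^t\ge m^{1-t/2}\,\mathbb E|Y|^t$.*

*(b) Let $r\ge4$ be even. If $m^{1-p/2}\,\mathbb EY^p\le r^{-r}$ for all even $p$ with $4\le p\le r$, then $\mathbb EZ^r\le(r/2)^{r/2}$.*

*Proof.* (a) Apply Jensen's inequality to the signs, and then superadditivity of $y\mapsto y^{t/2}$ on $[0,\infty)$:
$$\mathbb E|Z|^t\ge\mathbb E\Big(\frac1m\sum_aY_a^2\Big)^{t/2}\ge m^{-t/2}\sum_a\mathbb E|Y_a|^t .$$

(b) Expand $Z^r$, and group the terms by the partition of $[r]$ that records which indices coincide. A partition with a block of odd size contributes zero in expectation. Any other partition contributes at most
$$\prod_{\text{blocks }B}m^{1-|B|/2}\,\mathbb EY^{|B|}.$$
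This product equals $1$ for each of the $1\cdot3\cdots(r-1)$ partitions into pairs. It is at most $r^{-r}$ for each remaining partition, and there are at most $r^r$ of those. Thus $\mathbb EZ^r\le1\cdot3\cdots(r-1)+1$. By the AM–GM inequality, the integer $1\cdot3\cdots(r-1)$ is strictly smaller than the integer $(r/2)^{r/2}$. ∎

*Proof of Theorem 4.2.* Increasing $q$ only strengthens the **yes** case, so assume that $q$ is an even integer. Put $L=(4q)^q$. Let $\varepsilon\le4^{-q}$ be sufficiently small in terms of $q,t,c$, and take $\delta$ from the hypothesis. Set
$$\rho=\frac{\delta}{2\cdot4^q\,\varepsilon},\qquad m=\lceil L/\rho\rceil .$$
By (1) we have $\rho\le1$. Hence $m\le2L/\rho$, and
$$m\rho\ge L,\qquad m\delta\le4^{q+1}L\varepsilon. \tag{7}$$

Given $G$, output the list of all $(2n)^m$ outcomes of
$$X=\frac1{\sqrt m}\sum_{a=1}^m\sigma_a\,b_{i_a},$$
where the signs $\sigma_a$ and vertices $i_a$ are uniform and independent. Since $m$ is bounded by a constant, this takes polynomial time. Clearly $\mathbb EX=0$. For a unit vector $f\in V$, equation (4) shows that $Z=\langle f,X\rangle$ has the form in Lemma 4.3, with $Y=f(i)$ for a uniform vertex $i$. In particular, $X$ has identity covariance on $V$.

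*Planted case.* Take $f$ from Lemma 3.3. By Lemma 4.3(a) and (7),
$$\|Z\|_t\ge\tfrac12(m\delta)^{1/t-1/2}\ge\tfrac12\,(4^{q+1}L\varepsilon)^{1/t-1/2}.$$
Since $t>2$, this exceeds $2\sqrt{ct}$ when $\varepsilon$ is small enough. This gives the **no** case.

*Expanding case.* If $|T|\le k$, then $e(T)\le\varepsilon|T|\le4^{-q}|T|$. If $k<|T|\le\rho n$, then Lemma 2.1 gives
$$e(T)\le\frac{2\varepsilon|T|^2}k\le\frac{2\varepsilon\rho}{\delta}\,|T|=4^{-q}|T| .$$
So Lemma 3.4 applies with every exponent $p\in(2,q]$. For every unit $f\in V$ and $4\le p\le q$, it gives
$$m^{1-p/2}\,\mathbb E|f|^p\le4^p(m\rho)^{1-p/2}\le4^q/L=q^{-q}.$$
Given $r\in(2,q]$, let $r'$ be the least even integer with $r'\ge r$. Then $4\le r'\le q$ and $r'<2r$. By Lemma 4.3(b),
$$\|Z\|_r\le\|Z\|_{r'}\le\sqrt{r'/2}<\sqrt r .$$
This gives the **yes** case, with slack. ∎

## 5 Hardness of Estimation

The one-step embedding also gives the direct reduction to robust estimation.

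**Problem 5.1** ($(\alpha,\beta)$-robust mean estimation under resilience). *The input is $\delta>0$ and a list of $n$ points, of which some sublist of $(1-\delta)n$ points is $(\alpha\sqrt\delta,\delta)$-resilient. The output must be within $\beta\sqrt\delta$ of the mean of any such sublist.*

The theorem of [HL19] is the case of the following in which $\beta$ is a small absolute constant and $\alpha<\beta$.

**Theorem 5.2.** *Assume $\mathsf{USSEH}$. If Problem 5.1 has a polynomial-time algorithm for some constants $\alpha,\beta>0$, then $\mathsf P=\mathsf{NP}$.*

*Proof.* Rescaling the points multiplies $\alpha$ and $\beta$ by the same factor, so we may assume $\beta<1/2$. Choose $\varepsilon$ so small that
$$4\sqrt\varepsilon<\alpha\qquad\text{and}\qquad4\sqrt\varepsilon+\beta<\tfrac12<1-3\varepsilon-\beta,$$
and take $\delta$ from the hypothesis. Given $G$, run the algorithm on $x_1,\dots,x_n$, and call its output $\hat\mu$.

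For the analysis, let $S$ be the planted set if $G$ is planted, and any set of $k$ vertices if $G$ is expanding. By Lemma 3.2, the sublist $(x_i)_{i\notin S}$ satisfies the promise in both cases. Hence $\|\hat\mu-\mu_S\|\le\beta\sqrt\delta$.

*Planted case.* Lemma 3.1 and (3) give $\|\mu_S\|\ge(1-3\varepsilon)\sqrt\delta$. So $\|\hat\mu\|>\sqrt\delta/2$.

*Expanding case.* Lemma 3.2, applied with no vertices excluded, gives $\|x(S)\|\le3\sqrt{\varepsilon\delta}$. By (3), $\|\mu_S\|\le4\sqrt{\varepsilon\delta}$. So $\|\hat\mu\|<\sqrt\delta/2$.

Comparing $\|\hat\mu\|$ with $\sqrt\delta/2$ therefore decides which case holds. ∎

A random entry of this list has law $(1-\delta)D+\delta N$, where $D$ is the resilient distribution on $(x_i)_{i\notin S}$. So the reduction also applies to estimators that receive polynomially many independent contaminated samples, with the conclusion $\mathsf{NP}\subseteq\mathsf{BPP}$.

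## 6 Conclusion and Open Problems

The two theorems on resilience need no eigenvectors. The theorem on moments needs one first-order condition in the top eigenspace. Two questions raised in [HL19] are not settled by these arguments: whether Theorem 5.2 holds without the uniqueness promise, and whether estimation itself is hard under bounded moments.
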